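\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{df}[tm]{Definition}
\newtheorem{example}[tm]{Example}

\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbQ}{\mathbf{Q}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbH}{\mathbf{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}
\pagestyle{plain}
\title{Local $\bbA^1$-degrees that are not Milnor numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields $k$, of characteristic other than $2,3,5,7$, over which every local $\bbA^1$-degree is the local degree of a gradient, answering a question of Chan, Hagedorn, Louwsma and Wijaya. They are the fields over which every ternary quadratic form is isotropic. Over any other field, the exceptions of rank at most $15$ in the Grothendieck--Witt group $\GW(k)$ are
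$$\varphi+4\cdot\bbH \quad\text{and}\quad \varphi+5\cdot\bbH,$$
where $\varphi$ is anisotropic of dimension $4$ and $\bbH$ is the hyperbolic plane. Over $p$-adic fields and totally imaginary number fields there are no further exceptions. The proof classifies both local degrees and $\bbA^1$-Milnor numbers through rank $15$, using a formula for the local degree as a sum over the branches of a curve.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we decide when every local degree over a field $k$ is the Milnor number of a hypersurface singularity. Let $F\colon\bbA^n_k\to\bbA^n_k$ be a polynomial map with an isolated zero of multiplicity $\mu$ at the origin. Over $\bbC$, the local degree of $F$ is $\mu$, and every value is attained by a gradient, namely that of $x^{\mu+1}$. Over $\bbR$, there is also the topological degree. Eisenbud--Levine \cite{EL} and Khimshiashvili \cite{Khi} identified it with the signature of a bilinear form of rank $\mu$, and Eisenbud, Levine and Teissier \cite{EL} deduced that
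\[
|\text{topological degree of $F$}|\le \mu^{1-1/n}.
\]
So the multiplicity restricts which forms can occur.

The same bilinear form is defined over any field \cite{Eis}. Its class $\deg_0F$ in the Grothendieck--Witt group $\GW(k)$ is the local degree of $F$ in $\bbA^1$-homotopy theory \cite{KW19}. When $F=\nabla f$, this class is the $\bbA^1$-Milnor number of $f$, and it constrains the nodes into which the singularity of $f$ can bifurcate. We call these classes simply \emph{local degrees} and \emph{Milnor numbers}, with no restriction on the number of variables. Chan, Hagedorn, Louwsma and Wijaya \cite{CHLW} asked whether every local degree is a Milnor number. They proved that this is so in rank at most $7$, if the characteristic is not $2$, $3$ or $5$.

The answer in general is no, and it is easiest to state for a $p$-adic field. Such a field has a unique anisotropic form of dimension $4$, the norm form $N$ of the quaternion division algebra. Write $\bbH=\fr{1,-1}$.

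\begin{tm}\label{Thm: padic}
Over a finite extension of $\bbQ_p$, exactly two local degrees are not Milnor numbers. They are $N+4\cdot\bbH$ and $N+5\cdot\bbH$.
\end{tm}

The first of these comes from a simple map. For $a,b\in k^*$ we have
\begin{equation}\label{Eqn: Example}
\deg_0\,(x^2-az^2,\ y^2-bz^2,\ xyz)=\fr{1,a,b,ab}+4\cdot\bbH
\end{equation}
(Example~\ref{Ex: Rank12}). Theorem~\ref{Thm: padic} is an instance of the following result.

\begin{tm}[Main Theorem]\label{Thm: Main}
Let $k$ be a field of characteristic not $2$, $3$, $5$ or $7$.
\begin{enumerate}
\item Every local degree over $k$ is a Milnor number if and only if every quadratic form of dimension $3$ over $k$ is isotropic.
\item The local degrees of rank at most $15$ that are not Milnor numbers are exactly the classes
\begin{equation}\label{Eqn: Exceptions}
\varphi+4\cdot\bbH \quad\text{and}\quad \varphi+5\cdot\bbH
\end{equation}
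with $\varphi$ anisotropic of dimension $4$.
\item If every quadratic form of dimension $5$ over $k$ is isotropic, then every local degree other than those in \eqref{Eqn: Exceptions} is a Milnor number.
\end{enumerate}
\end{tm}

Subject to the hypothesis on the characteristic, the question thus has a positive answer over finite fields and over function fields of complex curves. It has a negative answer over $\bbR$ and over every global or nonarchimedean local field. Part (3) gives the complete list of exceptions over nonarchimedean local fields, global fields without real places, and function fields of complex surfaces. Some hypothesis on the characteristic is needed. In characteristic $3$, the derivative of a series in one variable cannot have order $2$, and it follows that $\bbH$ is not a Milnor number.

Part (2) comes from a classification of both kinds of classes. For $\beta\in\GW(k)$, let $\an(\beta)$ be the dimension of the anisotropic form that is Witt equivalent to $\beta$. In small rank, nothing else about $\beta$ matters.

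\begin{tm}\label{Thm: Table}
Let $k$ be as in Theorem~\ref{Thm: Main}, and let $\beta\in\GW(k)$ have rank $\mu$ with $1\le\mu\le15$. Then $\beta$ is a local degree if and only if $\an(\beta)\le D(\mu)$, and $\beta$ is a Milnor number if and only if $\an(\beta)\le M(\mu)$, where
\[
\begin{array}{c|ccccccccccccccc}
\mu&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
D(\mu)&1&0&1&2&1&2&1&2&3&2&3&\mathbf{4}&3&\mathbf{4}&3\\
M(\mu)&1&0&1&2&1&2&1&2&3&2&3&\mathbf{2}&3&\mathbf{2}&3
\end{array}
\]
\end{tm}

Over $\bbR$, the number $\an(\beta)$ is the absolute value of the signature. Thus the least multiplicity of a real map of topological degree $4$ is $12$, attained by \eqref{Eqn: Example} with $a=b=1$. For a gradient the least multiplicity is $16$, attained in the plane, up to the sign of the degree, by $\operatorname{Re}(x+iy)^5$. Over fields such as $\bbR$ and $\bbQ$, where part (3) does not apply, we do not determine the exceptions of rank $16$ or more.

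The proof has two halves. To bound $\an(\deg_0F)$ from above, we find large isotropic ideals in the local algebra of $F$. In rank at most $15$ one reduces to three variables, and the bound is then governed by the linear system of conics spanned by the quadratic parts of $F$. The decisive case is a pencil with no fixed component. For a general map, the pencil has four distinct base points, and each contributes an arbitrary form of rank $1$. For a gradient, the pencil consists of the polars of three concurrent lines, and its four base points coincide. A weight filtration then shows that the anisotropic dimension is at most $2$ in ranks $12$ and $14$. These bounds are proved in Section~\ref{Section: Ideals}.

To realize classes, we move the zero of $F$ along the curve cut out by the first $n-1$ equations. The local degree becomes a sum of trace forms over $k((t))$, one for each branch of the curve. When the tangent lines of the curve are distinct, each term can be evaluated from leading coefficients. We derive this formula in Section~\ref{Section: Branches} and apply it in Section~\ref{Section: Realizing}.

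\subsection{Relation to other work}
Quick, Strand and Wilson \cite{QSW} classified the local degrees of rank at most $7$, and \cite{CHLW} realized all of them as Milnor numbers. The first seven columns of Theorem~\ref{Thm: Table} are therefore theirs. The paper \cite{CHLW} also classifies the Milnor numbers of rank at most $8$ of polynomials in two variables, and it shows that two variables do not suffice over subfields of $\bbR$. The exceptions in Theorem~\ref{Thm: Main} persist in any number of variables.

Bounding the signature by means of a maximal ideal of square zero is an idea of Eisenbud and Levine \cite{EL}, and Lemma~\ref{Lemma: Hyperplane} is a version of their argument over a general field. For real homogeneous maps, the dimension of the middle graded piece of the local algebra is the Petrovskii--Oleinik bound for the degree, whose sharpness was studied by Khovanskii \cite{Kho}. The real map \eqref{Eqn: Example} is one of the smallest that attain it. The gradients in at most three variables that we single out belong to Arnold's series $A$, $D$, $X$, $T$ and $U$ \cite{AGV}, although we do not use his classification.

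The formula of Section~\ref{Section: Branches} rests on the duality theory of Scheja and Storch \cite{SS}. Kass and Wickelgren used that theory to show that sums of local degrees are constant in families \cite{KW19}, \cite[Section~4]{KW21}. Computing a local degree from a deformation over $k((t))$ is the dynamic point of view of Pauli and Wickelgren \cite{PW}.

\section{Notation and conventions}\label{Section: Conventions}

From now on, $k$ is a field of characteristic $0$ or at least $11$. We write $\fr{a_1,\dots,a_r}$ for a diagonal form and $\W(k)=\GW(k)/(\bbH)$ for the Witt group. An element $\beta$ of $\GW(k)$ is determined by its rank and its Witt class, and $\an(\beta)$ has the same parity as the rank. For a finite \'etale $k$-algebra $L$, composition with the trace defines a map $\Tr_{L/k}$ from forms over $L$ to forms over $k$. Our reference for quadratic forms is \cite{Lam}.

Let $F=(F_1,\dots,F_n)$ be a tuple of polynomials in $x_1,\dots,x_n$ with an isolated zero at the origin. Its \textbf{local algebra} is
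\[
Q=k[[x_1,\dots,x_n]]/(F_1,\dots,F_n).
\]
We write $\fm$ for the maximal ideal of $Q$ and $\mu$ for $\dim_kQ$. If $F_i=\sum_j a_{ij}x_j$, then $E=\det(a_{ij})$ spans the socle of $Q$.

\begin{df}
The \textbf{local degree} $\deg_0F$ is the class in $\GW(k)$ of the form $(g,h)\mapsto\eta(gh)$ on $Q$, where $\eta\colon Q\to k$ is a linear map with $\eta(E)=1$. The \textbf{Milnor number} of a polynomial $f$ is $\deg_0\nabla f$.
\end{df}

The form is nondegenerate, and its class does not depend on $\eta$ \cite{EL,KW19}. Applying a constant matrix of determinant $\lambda\ne0$ to the tuple $F$ multiplies $\deg_0F$ by $\fr{\lambda}$. Adding $\lambda x_{n+1}^2/2$ to $f$ multiplies its Milnor number by $\fr{\lambda}$. Hence the set of local degrees and the set of Milnor numbers are both \textbf{closed under scaling}.

We use the following form of B\'ezout's inequality. Give $x_i$ a positive integer weight $\omega_i$. Suppose that the power series $G_1,\dots,G_n$ have weighted orders at least $d_1,\dots,d_n>0$. Then
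\begin{equation}\label{Eqn: Bezout}
\dim_k k[[x_1,\dots,x_n]]/(G_1,\dots,G_n)\ \ge\ \frac{d_1\cdots d_n}{\omega_1\cdots\omega_n}.
\end{equation}
Equality holds if and only if the parts $G_i^\circ$ of weight $d_i$ have no common zero over $\overline{k}$ other than the origin. When all weights are $1$, this is \cite[Corollary~12.4]{Ful}. The general case follows by substituting $x_i^{\omega_i}$ for $x_i$, which multiplies the left-hand side by $\omega_1\cdots\omega_n$.

\section{Isotropic ideals in local algebras}\label{Section: Ideals}

Here we prove that the conditions in Theorem~\ref{Thm: Table} are necessary (Propositions~\ref{Prop: MapBound} and~\ref{Prop: GradientBound}). An anisotropic form over $k$ stays anisotropic over $k(t)$, so in this section we may assume that $k$ is infinite.

We fix $F$, and keep the notation $Q$, $\fm$, $\mu$ of Section~\ref{Section: Conventions}. The orthogonal complement $I^\perp$ of an ideal $I\subset Q$ is its annihilator. If $I^2=0$, then $I$ is totally isotropic, and $\deg_0F$ is Witt equivalent to the induced form on $I^\perp/I$.

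\begin{lm}\label{Lemma: Hyperplane}
For every $\ell\in\fm$ we have $\an(\deg_0F)\le\dim_kQ/\ell Q$.
\end{lm}
\begin{proof}
Let $I$ be maximal among ideals of square zero, and let $j\ge1$ be least with $\fm^jI^\perp\subset I$. If $j\ge2$, then $I+\fm^{j-1}I^\perp$ strictly contains $I$. Its square lies in $\fm^{j}I^\perp\cdot I^\perp\subset I\cdot I^\perp=0$, contradicting maximality. Therefore $\fm I^\perp\subset I$, and
\[
\dim I^\perp/I\le\dim I^\perp/\ell I^\perp=\dim\ker(\ell|I^\perp)\le\dim\ker(\ell|Q)=\dim Q/\ell Q.\qedhere
\]
\end{proof}

\begin{lm}\label{Lemma: Weights}
Suppose that $Q\cong k[[x_1,\dots,x_n]]/(G_1,\dots,G_n)$ and that equality holds in \eqref{Eqn: Bezout}. Set $\delta=\sum d_i-\sum\omega_i$. Then $\an(\deg_0F)$ is at most the coefficient of $T^{\delta/2}$ in
\[
H(T)=\prod_{i=1}^n\frac{1-T^{d_i}}{1-T^{\omega_i}}.
\]
In particular, $\deg_0F$ is hyperbolic when $\delta$ is odd.
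\end{lm}
\begin{proof}
The graded ring of the weight filtration on $Q$ is a quotient of $k[x_1,\dots,x_n]/(G_1^\circ,\dots,G_n^\circ)$. The two rings have the same dimension, so they are equal. Their Hilbert series is $H(T)$, a palindromic polynomial of degree $\delta$. Let $I$ be the ideal of elements of weighted order greater than $\delta/2$. Then $I^2=0$, and $\dim I^\perp/I=\mu-2\dim I$ is the stated coefficient.
\end{proof}

By the implicit function theorem, we can write
\begin{equation}\label{Eqn: Minimal}
Q\cong k[[x_1,\dots,x_r]]/(G_1,\dots,G_r)
\end{equation}
with every $G_i$ of order at least $2$. Then $\mu\ge2^r$ by \eqref{Eqn: Bezout}, so $r\le3$ when $\mu\le15$. We are free to replace the $G_i$ by independent linear combinations of them. The next lemma treats the main case.

\begin{lm}\label{Lemma: Conics}
Suppose that $r=3$ and $\mu\le15$. Let $V$ be the span of the quadratic parts of $G_1,G_2,G_3$, and let $\ell$ be a general linear form. Then one of the following holds.
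\begin{enumerate}
\item[(a)] The elements of $V$ have no common factor, $\dim V=3$, and $\dim Q/\ell Q\le3$.
\item[(b)] The elements of $V$ have no common factor, $\dim V=2$, $\mu\ge12$, and $\dim Q/\ell Q\le4$.
\item[(c)] The elements of $V$ have a common linear factor, $\dim V\ge2$, $\mu\ge14$, and $\dim Q/\ell Q\le4$.
\end{enumerate}
\end{lm}
\begin{proof}
If $\dim V\le1$, then $\mu\ge2\cdot3\cdot3=18$, which is excluded. If $\dim V=2$, then $\mu\ge2\cdot2\cdot3=12$. Let $\overline{V}$ be the space of binary quadratic forms obtained by restricting $V$ to $\{\ell=0\}$.

Suppose first that there is no common factor. The base locus of $V$ in $\bbP^2$ is then finite, so $\overline{V}$ has no base point. The ideal generated by $\overline{V}$ has colength $4$ if $\dim\overline{V}=2$, and colength $3$ if $\dim\overline{V}=3$. This colength bounds $\dim Q/\ell Q$.

To obtain (a) or (b), it remains to exclude the possibility that $\dim V=3$ and $\dim\overline{V}=2$. In that case there is a nonzero linear form $m$ with $\ell m\in V$. It is not proportional to $\ell$, because the squares of general linear forms span a space of dimension $6$. The spaces $\{m:\ell m\in V\}$ form a vector bundle over a dense open set of forms $\ell$. So for every linear form $u$ there is a linear form $m'$ with
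\[
(\ell+\epsilon u)(m+\epsilon m')\in V\otimes k[\epsilon]/(\epsilon^2).
\]
Thus $um+\ell m'\in V$. It follows that $\overline{V}$ consists of the multiples of $m$, and so has a base point. This is a contradiction.

Now suppose that there is a common factor. It is linear because $\dim V\ge2$, and we choose coordinates $x,y,z$ so that it is $z$. With weights $(1,1,2)$, each $G_i$ has order at least $3$. Hence $\mu\ge27/2$.

If $\dim V=2$, arrange that $G_3$ has no quadratic part. If $\dim V=3$, arrange that $G_1,G_2,G_3$ have quadratic parts $xz,yz,z^2$. Let $C_i(x,y)$ be the cubic part of $G_i(x,y,0)$. Then $C_3\ne0$, since otherwise $G_3$ would have weighted order at least $4$ and $\mu\ge36/2$.

Write $\ell=\alpha x+\beta y+z$. Set $G=G_3$ if $\dim V=2$, and $G=\alpha G_1+\beta G_2+G_3$ if $\dim V=3$. The quadratic part of $G$ vanishes on $\{\ell=0\}$. The value of the cubic part of $G$ at $(\beta,-\alpha,0)$ is a polynomial in $\alpha,\beta$ whose part of degree $3$ is $C_3(\beta,-\alpha)$. So this value is nonzero for general $\ell$. In linear coordinates $u,z$ on $\{\ell=0\}$, the initial ideal of the restricted equations therefore contains $uz$, $z^2$ and $u^3$. It has colength at most $4$, proving (c).
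\end{proof}

\begin{pr}\label{Prop: MapBound}
If $\mu\le15$, then $\an(\deg_0F)\le D(\mu)$.
\end{pr}
\begin{proof}
We apply Lemma~\ref{Lemma: Hyperplane} with $\ell$ general. If $r\le1$, then $\dim Q/\ell Q=1$. If $r=2$, then $\dim Q/\ell Q$ is the smaller of the orders of $G_1$ and $G_2$, so it is at most $\sqrt{\mu}$. If $r=3$, then $\mu\ge8$ and Lemma~\ref{Lemma: Conics} applies. Altogether, $\an(\deg_0F)$ is at most $1$, $2$, $3$, $4$ when $\mu$ is at most $3$, $7$, $11$, $15$ respectively. Since $\an(\deg_0F)\equiv\mu\pmod 2$, this gives the bound $D(\mu)$.
\end{proof}

\begin{pr}\label{Prop: GradientBound}
If $F=\nabla f$ and $\mu\le15$, then $\an(\deg_0F)\le M(\mu)$.
\end{pr}
\begin{proof}
By Proposition~\ref{Prop: MapBound} and parity, it is enough to show that $\an(\deg_0F)\le3$ when $\mu$ is $12$ or $14$.

Diagonalize the quadratic part of $f$. Solve the equations $\partial f/\partial x_i=0$ formally for those variables $x_i$ that occur in it, and substitute the solution into $f$. This gives a power series $g$ in the remaining $r$ variables, with no linear or quadratic terms, such that we can take $G_i=\partial g/\partial x_i$ in \eqref{Eqn: Minimal}. If $r\le2$, the bound $\sqrt{\mu}<4$ suffices. So let $r=3$, and let $C$ be the cubic part of $g$. The space $V$ is spanned by the partial derivatives of $C$. In case (a) of Lemma~\ref{Lemma: Conics} we are done by Lemma~\ref{Lemma: Hyperplane}.

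In case (c), let $z$ be the common factor. It divides $C$ by Euler's formula, and since it also divides $\partial C/\partial z$, its square divides $C$. As $\dim V\ge2$, we can choose coordinates with $C=xz^2$. With weights $(2,2,3)$, the series $g_x,g_y,g_z$ have orders at least $6,6,5$. Then $\mu\ge180/12=15$, so this case does not occur.

In case (b), a directional derivative of $C$ vanishes. We choose coordinates so that $C=C(x,y)$, and then $C_x$ and $C_y$ are coprime. Let $\lambda$ be the coefficient of $z^4$ in $g$. If $\lambda\ne0$, use the weights $(4,4,3)$. The initial forms of $g_x,g_y,g_z$ are $C_x,C_y,4\lambda z^3$, and their only common zero is the origin. Lemma~\ref{Lemma: Weights} applies with $\delta=14$ and
\[
H(T)=(1+T^4)^2(1+T^3+T^6).
\]
The coefficient of $T^7$ is $2$, so $\an(\deg_0F)\le2$.

If $\lambda=0$, use the weights $(3,3,2)$. Every nonconstant term of $g$ has weight at least $9$, so $g_x,g_y,g_z$ have orders at least $6,6,7$. Inequality \eqref{Eqn: Bezout} gives $\mu\ge252/18=14$, and it must be an equality. Now $\delta=11$ is odd, so $\deg_0F$ is hyperbolic by Lemma~\ref{Lemma: Weights}.
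\end{proof}

\section{Local degree as a sum over branches}\label{Section: Branches}

In this section we compute $\deg_0F$ when the first $n-1$ equations define a curve with distinct tangent lines.

Let $F_1,\dots,F_n$ be polynomials vanishing at the origin, with $n\ge2$. For $i<n$, let $P_i$ be the homogeneous part of $F_i$ of lowest degree, and let $d_i$ be its degree. Set $\sigma=\sum_{i<n}(d_i-1)$. We assume that
\[
Z=\{P_1=\dots=P_{n-1}=0\}\subset\bbP^{n-1}_k
\]
is finite and \'etale over $k$. By B\'ezout's theorem, this holds if $Z$ has exactly $d_1\cdots d_{n-1}$ points over $\overline{k}$.

Let $p$ be a point of $Z$ with residue field $L$, and choose a vector $v\in L^n$ representing it. By Hensel's lemma, the curve $\{F_1=\dots=F_{n-1}=0\}$ has a formal branch $\gamma(s)=sv+O(s^2)$ over $L$, unique up to reparametrization.

\begin{df}
Suppose that $F_n$ does not vanish on $\gamma$. Define the \textbf{order} $\nu_p$ and the \textbf{leading coefficient} $c_p\in L^*$ by
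\[
F_n(\gamma(s))=c_ps^{\nu_p}+O(s^{\nu_p+1}).
\]
Define $\Delta_p\in L^*$ by requiring that, for all linear forms $\xi$,
\[
\det\bigl(dP_1(v),\dots,dP_{n-1}(v),\xi\bigr)=\Delta_p\cdot\xi(v).
\]
\end{df}

Replacing $v$ by $\lambda v$ multiplies $\Delta_pc_p$ by $\lambda^{\sigma+\nu_p-1}$. So $\fr{\Delta_pc_p}$ is independent of $v$ when $\sigma+\nu_p$ is odd.

\begin{pr}\label{Prop: Branches}
Suppose that $F_n$ vanishes on no branch and that every $\nu_p$ is invertible in $k$. Then $F$ has an isolated zero of multiplicity $\mu=\sum_p[k(p):k]\,\nu_p$, and
\begin{equation}\label{Eqn: Branches}
\deg_0F=\sum_{\substack{p\in Z\\ \sigma+\nu_p\text{ odd}}}\Tr_{k(p)/k}\fr{\Delta_pc_p}\quad\text{in }\W(k).
\end{equation}
\end{pr}
\begin{proof}
Let $A=k[[x_1,\dots,x_n]]/(F_1,\dots,F_{n-1})$. Its associated graded ring is the reduced ring $k[x_1,\dots,x_n]/(P_1,\dots,P_{n-1})$. So $A$ is reduced of dimension $1$, and the branches identify its normalization with $\prod_pk(p)[[s]]$. Make $A$ a $k[[t]]$-algebra by $t\mapsto F_n$. Then $A$ is finite and free over $k[[t]]$, with
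\[
A/tA=Q\quad\text{and}\quad A[1/t]=\prod_pk(p)((s)).
\]
This gives the formula for $\mu$.

The algebra $A$ is the complete intersection over $k[[t]]$ with equations $F_1,\dots,F_{n-1},F_n-t$. By \cite[Sections~3 and~4]{SS}, this presentation determines a $k[[t]]$-linear map $\eta\colon A\to k[[t]]$ with three properties. The form $\eta(gh)$ is nondegenerate. The reduction of $\eta$ modulo $t$ sends $E$ to $1$ (see also \cite{KW19}). Finally, $\eta(Jg)=\Tr_{A/k[[t]]}(g)$ for all $g$, where $J$ is the Jacobian determinant of $F$.

Diagonalizing and applying Hensel's lemma shows that a nondegenerate form over $k[[t]]$ is extended from its reduction. Therefore, over $K=k((t))$,
\begin{equation}\label{Eqn: Generic}
(\deg_0F)\otimes K=\sum_p\Tr_{k(p)((s))/K}\fr{J}.
\end{equation}

We now evaluate the summand of $p$, dropping the subscript and writing $L=k(p)$. Since $\nu$ is invertible, we can reparametrize $\gamma$ without changing $v$ so that $t=cs^\nu$. The vector of signed maximal minors of $dF_1,\dots,dF_{n-1}$ is tangent to the curve, so along $\gamma$ it equals $(\Delta s^\sigma+O(s^{\sigma+1}))\gamma'(s)$. Pairing it with $dF_n$ gives
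\[
J(\gamma(s))=\nu\Delta c\,s^{\sigma+\nu-1}(1+O(s)),
\]
and the last factor is a square.

The trace of $s^j$ from $L((s))$ to $L((t))$ is $\nu(t/c)^{j/\nu}$ if $\nu$ divides $j$, and it is $0$ otherwise. Using the basis $1,s,\dots,s^{\nu-1}$ and discarding hyperbolic planes, we obtain
\[
\Tr\fr{\nu}=\begin{cases}\fr{1}&\nu\text{ odd,}\\ \fr{1,ct}&\nu\text{ even,}\end{cases}
\qquad
\Tr\fr{\nu s}=\begin{cases}\fr{ct}&\nu\text{ odd,}\\ 0&\nu\text{ even}\end{cases}
\]
in $\W(L((t)))$. Modulo $\fr{t}\cdot\W(k)$, the summand of $p$ in \eqref{Eqn: Generic} is thus $\Tr_{L/k}\fr{\Delta c}$ if $\sigma+\nu$ is odd, and $0$ otherwise. Springer's theorem states that $\W(K)=\W(k)\oplus\fr{t}\cdot\W(k)$ \cite[Chapter~VI]{Lam}, and \eqref{Eqn: Branches} follows.
\end{proof}

\begin{example}\label{Ex: Rank12}
Let $F=(x^2-az^2,\,y^2-bz^2,\,xyz)$. Here $\sigma=2$, and $Z$ is the spectrum of $L=k[x,y]/(x^2-a,\,y^2-b)$. At $v=(x,y,1)$ we have $\nu=3$, $c=xy$ and $\Delta=4xy$. So $\mu=12$, and the Witt class of $\deg_0F$ is $\Tr_{L/k}\fr{4ab}=\fr{1,a,b,ab}$. This proves \eqref{Eqn: Example}.
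\end{example}

\section{Realizing classes by maps and by gradients}\label{Section: Realizing}

We now use Proposition~\ref{Prop: Branches} to construct the required maps and polynomials, and then prove the theorems of the introduction. We begin with the classes that will turn out to be exceptional.

\begin{pr}\label{Prop: Maps}
Every $\beta\in\GW(k)$ of rank $12$ or $14$ with $\an(\beta)\le4$ is a local degree.
\end{pr}
\begin{proof}
Take $F_1=x^2-z^2$ and $F_2=y^2-z^2$, so that $Z$ consists of the four points $v_i=(\pm1,\pm1,1)$. The four forms $R_i=(z\pm x)(z\pm y)/4$, with matching signs, satisfy $R_i(v_i)=1$ and $R_i(v_j)=0$ for $j\ne i$. Set
\[
F_3=\sum_{i=1}^4c_iz^{\nu_i-2}R_i,
\]
where $c_i\in k^*$ and $(\nu_i)$ is $(3,3,3,3)$ or $(3,3,3,5)$. The multiplicity is $12$ or $14$. The Witt class is $\fr{\Delta_1c_1,\dots,\Delta_4c_4}$, which is an arbitrary form of dimension $4$.
\end{proof}

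For gradients, we must choose exponents with some care in positive characteristic. Call an integer $m\ge2$ \textbf{admissible} if $m(m-1)$ is invertible in $k$. All of $2,\dots,10$ are admissible, and so is at least one of any three integers $m,m+2,m+4$.

\begin{pr}\label{Prop: Gradients}
Let $\beta\in\GW(k)$ have rank $\mu\ge1$. Suppose that $\mu\le15$ and $\an(\beta)\le M(\mu)$, or that $\mu\ge16$ and $\an(\beta)\le3$. Then $\beta$ is a Milnor number.
\end{pr}
\begin{proof}
It is enough to realize $\beta$ up to scaling. For $\mu=1,2,3,5,7$ there is only one class up to scaling, and it is realized by $f=x^{\mu+1}$.

For $\mu=4,6,8,10$, take $f=x^2y+by^{\mu-1}/(\mu-1)$. Then $\nabla f=(2xy,\,x^2+by^{\mu-2})$ and $\sigma=1$. The two axes have orders $2$ and $\mu-2$, and the Witt class is $\fr{-2,2b}$. Every binary form is a multiple of one of these.

For $\mu=9$, take $f=ax^4/4+x^2y^2/2+by^4/4$ with $ab\ne0,1$. Then
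\[
\nabla f=\bigl(x(ax^2+y^2),\ y(x^2+by^2)\bigr),
\]
$\sigma=2$, and all orders are $3$. At $v=(0,1)$ we have $\Delta c=b$. At $v=(1,\theta)$ with $\theta^2=-a$, we have $\Delta=-2\theta$ and $c=\theta(1-ab)$. The trace form of $k[\theta]/(\theta^2+a)$ is $\fr{2,-2a}$, so the Witt class is
\[
\fr{b}+\fr{1-ab}\fr{a,-1}=\fr{ab-1}\fr{1,\,-a,\,a-1/b}.
\]
As $b$ varies, $a-1/b$ takes every value other than $0$ and $a$, and so meets every square class. We obtain all ternary forms up to scaling.

For $\mu\ge11$, write $\mu+1=m_1+m_2+m_3$ with $m_1=4$, $m_2\in\{4,6,8\}$, and $m_3\ge4$ admissible. One can take $m_2=4$ if $\mu\le17$, and otherwise one of the three choices of $m_2$ works. For $a_i\in k^*$, set
\[
f=xyz+\frac{a_1}{m_1}x^{m_1}+\frac{a_2}{m_2}y^{m_2}+\frac{a_3}{m_3}z^{m_3}.
\]
We apply Proposition~\ref{Prop: Branches} to $(f_x-f_z,\,f_y-f_z,\,f_z)$, which has the same local degree as $\nabla f$. The initial forms $y(z-x)$ and $x(z-y)$ cut out the three coordinate points and $(1,1,1)$, and $\sigma=2$. The last point has order $2$ and does not contribute to \eqref{Eqn: Branches}.

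On the branch tangent to the $x$-axis, put $x=s$, and let $j\ge2$ be the smaller of the orders of $y$ and $z$. Along this branch $f_x=f_y=f_z$, which forces $j$ to be finite. One of $f_y$ and $f_z$ has order $j+1$, and hence so does $f_x=yz+a_1s^{m_1-1}$. Since $yz$ has order at least $2j>j+1$, we conclude that $\nu=m_1-1$ and $c=a_1$. The other two axes are treated in the same way.

The multiplicity is therefore $m_1+m_2+m_3-1=\mu$. The Witt class is the sum of the forms $\fr{\Delta_ia_i}$ with $m_i$ even, and the $\Delta_i$ do not depend on $a_1,a_2,a_3$. This is an arbitrary ternary form when $\mu$ is odd, and an arbitrary binary form when $\mu$ is even.
\end{proof}

From rank $16$ on, four variables become available, and with them cones over cubic surfaces.

\begin{lm}\label{Lemma: Cubics}
Let $\mu\ge16$ be even.
\begin{enumerate}
\item Suppose $\mu\le22$. For all $a,b,e\in k^*$ with $e\ne-3/2$, there is a Milnor number of rank $\mu$ with Witt class
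\[
\fr{e,2,2,2}+\fr{-\kappa}\fr{1,a,b,ab},
\]
where $\kappa=3/2+e$ if $\mu=16$, and $\kappa=3/2$ otherwise.
\item Suppose $\mu\ge24$. For every form $\psi$ of dimension $4$, there is a Milnor number of rank $\mu$ with Witt class $\fr{-6,2,2,2}+\psi$.
\end{enumerate}
\end{lm}
\begin{proof}
For (1), let $m=\mu-13\in\{3,5,7,9\}$ and set
\begin{equation}\label{Eqn: Cubic}
f=ab\,xyz+\frac{w}{2}(ax^2+by^2+abz^2)+\frac{e}{m}w^m.
\end{equation}
Then
\[
f_x=a(byz+wx),\qquad f_y=b(axz+wy),\qquad f_z=ab(xy+wz),
\]
and $\sigma=3$. The scheme $Z$ consists of the four coordinate points and the points $(x,y,-xy,1)$ with $ax^2=by^2=1$. These are eight distinct geometric points, so $Z$ is \'etale. Since $f_w=(ax^2+by^2+abz^2)/2+ew^{m-1}$, we find the following values.
\[
\begin{array}{c|ccc}
v&\nu&c&\Delta\\ \hline
(1,0,0,0)&2&a/2&a^3b^2\\
(0,1,0,0)&2&b/2&a^2b^3\\
(0,0,1,0)&2&ab/2&a^3b^3\\
(0,0,0,1)&m-1&e&a^2b^2\\
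(x,y,-xy,1)&2&\kappa&-4a^2b^2
\end{array}
\]
The multiplicity is $m+13=\mu$. All orders are even, so every point contributes to \eqref{Eqn: Branches}. The algebra $k[x,y]/(ax^2-1,\,by^2-1)$ has trace form $\fr{1,a,b,ab}$, and (1) follows.

For (2), let $f_0$ be the cubic \eqref{Eqn: Cubic} with $a=b=1$, $m=3$ and $e=-3/2$. It defines the Cayley cubic surface. Its gradient vanishes at the four vectors $v_i=(x,y,-xy,1)$ with $x,y\in\{1,-1\}$. These vectors are a basis of $k^4$, and we let $\ell_1,\dots,\ell_4$ be the dual basis.

Write $\mu-4=m_1+\dots+m_4$ with $m_1=m_2=5$, $m_3\in\{5,7,9\}$, and $m_4\ge5$ odd and admissible. One can take $m_3=5$ if $\mu\le28$, and otherwise one of the three choices of $m_3$ works. For $e_i\in k^*$, set
\[
f=f_0+\sum_{i=1}^4\frac{e_i}{m_i}\ell_i^{m_i}.
\]
The initial forms of $f_x,f_y,f_z$ are the partial derivatives of $f_0$. So $Z$ and the numbers $\Delta$ are as in the table. The four coordinate points have order $2$ and together contribute $\fr{-6,2,2,2}$.

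Parametrize the branch at $v_i$ by $w=s$, and write it as $\gamma=sv_i+\rho$ with $\rho=O(s^2)$. The Hessian matrix $B$ of $f_0$ in the variables $x,y,z$ at $v_i$ has determinant $-4$. The equations $f_x=f_y=f_z=0$ read
\[
sB\rho+O(\rho^2)+O(s^{m_i-1})=0,
\]
so $\rho=O(s^{m_i-2})$. Since $f_0$ and its gradient vanish on the line spanned by $v_i$, the series $f_0(\gamma)$ has order at least $2m_i-3>m_i$. For $j\ne i$, the term $\ell_j(\gamma)^{m_j}$ is $O(\rho^5)$. Thus $f(\gamma)=e_is^{m_i}/m_i+O(s^{m_i+1})$. Along the branch, $f_w$ is the derivative of $f(\gamma)$, so $\nu=m_i-1$ and $c=e_i$.

The multiplicity is $8+\sum(m_i-1)=\mu$. The four points $v_i$ contribute $\fr{-e_1,\dots,-e_4}$, which can be any form $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Table}]
The conditions are necessary by Propositions~\ref{Prop: MapBound} and~\ref{Prop: GradientBound}. For Milnor numbers, the condition is sufficient by Proposition~\ref{Prop: Gradients}. Every Milnor number is a local degree, so only the local degrees of ranks $12$ and $14$ remain, and these are supplied by Proposition~\ref{Prop: Maps}.
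\end{proof}

\begin{proof}[Proof of Main Theorem]
The two rows of the table in Theorem~\ref{Thm: Table} differ only at $\mu=12$ and $\mu=14$. In those ranks, a local degree $\beta$ fails to be a Milnor number exactly when $\an(\beta)=4$. This is (2).

For (1), suppose that every ternary form is isotropic. Then $\an(\beta)\le2$ for every $\beta$. There is no exception of rank at most $15$ by (2), and none of larger rank by Proposition~\ref{Prop: Gradients}. Conversely, an anisotropic ternary form can be scaled to $\fr{a,b,ab}$. The quaternion algebra $(-a,-b)$ is then a division algebra, so its norm form $\fr{1,a,b,ab}$ is anisotropic \cite[Chapter~III]{Lam}. By (2), the class \eqref{Eqn: Example} is not a Milnor number.

For (3), we show that every class $\beta$ of rank $\mu\ge16$ is a Milnor number. By hypothesis, every Witt class is represented by a form of dimension at most $4$. If $\mu$ is odd, then $\an(\beta)\le3$, and Proposition~\ref{Prop: Gradients} applies. If $\mu\ge24$ is even, then $\beta-\fr{-6,2,2,2}$ is Witt equivalent to a form $\psi$ of dimension $4$, and Lemma~\ref{Lemma: Cubics}(2) applies.

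Finally, let $\mu\le22$ be even. Choose $e\in k^*$ so that $\beta-\fr{e,2,2,2}$ has trivial signed discriminant. Replacing $e$ by $4e$ if necessary, we may assume $e\ne-3/2$. This difference is Witt equivalent to a form of dimension $4$ with square determinant, that is, to $\fr{\lambda}\pi$ with $\pi=\fr{1,a,b,ab}$. Since forms of dimension $5$ are isotropic, $\pi$ represents every element of $k^*$. As $\pi$ is the norm form of a quaternion algebra, it is unchanged by scaling by the nonzero elements it represents. Hence $\fr{\lambda}\pi=\fr{-\kappa}\pi$, and $\beta$ is a Milnor number by Lemma~\ref{Lemma: Cubics}(1).
\end{proof}

We conclude with the $p$-adic case.

\begin{proof}[Proof of Theorem~\ref{Thm: padic}]
Over a finite extension of $\bbQ_p$, every form of dimension $5$ is isotropic, and $N$ is the only anisotropic form of dimension $4$ \cite[Chapter~VI]{Lam}. The result follows from parts (2) and (3) of the Main Theorem.
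\end{proof}

\end{document}
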